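\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\step}[1]{\smallskip\noindent{\em #1.}}

\begin{document}

\title{Quantum vortex reconnection with no additional vortices}
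\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any cascade of vortex reconnections is, up to an arbitrarily small deformation, the entire vortex set of a smooth solution to the Gross--Pitaevskii equation on~$\RR^3$ that tends to~1 at infinity. The vortices can have any prescribed size, provided that the process is run slowly enough. This improves on a theorem of Enciso and Peralta-Salas, which realizes the cascade at a small scale and only as a part of the vortex set. If additional vortices are allowed, we show that the size and the speed can be prescribed simultaneously. The main ingredient is a global approximation scheme for the Yukawa equation that does not create new zeros.
\end{abstract}
\maketitle

\section{Introduction}

The wave function of a Bose--Einstein condensate is governed by the Gross--Pitaevskii equation
\begin{equation}\label{GP}
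i\pd_tu+\De u+(1-|u|^2)u=0\,,\qquad x\in\RR^3\,.
\end{equation}
We will consider solutions such that $1-u$ is in the Schwartz space $\cS(\RR^3)$ at each time. In particular, their Ginzburg--Landau energy
\[
\mathcal E[u]:=\int_{\RR^3}\Big(\frac12|\nabla u|^2+\frac14(1-|u|^2)^2\Big)\,dx
\]
is finite.

\subsection{Prescribing the whole set of quantum vortices}

The components of the zero set
\[
Z_u(t):=\{x\in\RR^3:u(x,t)=0\}
\]
are called {\em quantum vortices}. They are generically closed curves, and their topology changes when two strands meet and reconnect. Reconnections have been observed in simulations~\cite{KL,KKI} and in superfluid helium~\cite{Bewley}. Near a reconnection time~$t_0$ the distance between the strands is of order $|t-t_0|^{1/2}$, which is known as the $t^{1/2}$~law. The rigorous theory of thin vortex filaments~\cite{JS}, including the recent construction of filaments that follow any embedded binormal flow~\cite{dPJMW}, deals with curves that do not reconnect.

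Reconnections of arbitrary complexity were constructed by Enciso and Peralta-Salas~\cite{EP}, whose terminology we adopt. Let $X:=\RR^3\times[0,T]$, and write $\Omega_t:=\{x:(x,t)\in\Omega\}$ for the slices of a set $\Omega\subset X$. A {\em pseudo-Seifert surface} connecting two links $\Ga_0,\Ga_1\subset\RR^3$ in time~$T$ is a smooth compact orientable surface $\Si\subset X$ with
\[
\pd\Si=\Si\cap\pd X=(\Ga_0\times\{0\})\cup(\Ga_1\times\{T\})\,,
\]
on which $t$ is a Morse function without critical points on the boundary. The links may be empty. The saddles of $t|_\Si$ are the reconnections, and its extrema are the births and deaths of vortices.

The main theorem of~\cite{EP} provides a solution~$u$, a diffeomorphism~$\Psi$ close to the identity and a small number~$\eta>0$ such that the dilated curve $\eta\,\Psi(\Si)_t$ is a union of components of $Z_u(\eta^2t)$ for all $t\in[0,T]$. To our knowledge this is the best result available. It has two limitations. The first is that nothing is known about the rest of the zero set, which may contain many other vortices undergoing reconnections of their own. The same is true of related realization theorems for eigenfunctions~\cite{EHP}. The second is that the scale~$\eta$ cannot be chosen. Our main result removes the other vortices and allows for any spatial scale:

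\begin{theorem}\label{T.main}
Let $\Si$ be a pseudo-Seifert surface connecting two links in time~$T$, and fix $\ep>0$ and an integer $k\geq2$. There is a constant~$C_0$ such that, for any $\eta>0$ and any $\tau\geq C_0\eta^2$, the Gross--Pitaevskii equation has a global smooth solution~$u$ with the following properties:
\begin{enumerate}
\item $1-u\in C^\infty(\RR,\cS(\RR^3))$.
\item There is a diffeomorphism $\Psi$ of~$X$ with $\|\Psi-\id\|_{C^k(X)}<\ep$ such that
\[
Z_u(\tau t)=\eta\,\Psi(\Si)_t\qquad\text{for all }t\in[0,T]\,.
\]
\item $\Psi(\Si)$ is a pseudo-Seifert surface whose critical points occur at distinct times. At each of them the total number of vortices of~$u$ changes by one, and each reconnection obeys the $t^{1/2}$~law.
\end{enumerate}
\end{theorem}

With $\eta=1$, the vortices have the prescribed size and position, and the process is slowed down by a constant factor. With $\tau=1$, the process takes the prescribed time in a small region of space. If one does not insist on excluding other vortices, no rescaling of any kind is needed:

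\begin{theorem}\label{T.scale}
Given $\Si$, $\ep$ and~$k$ as above, there are a solution~$u$ to~\eqref{GP} with $1-u\in C^\infty(\RR,\cS(\RR^3))$ and a diffeomorphism $\Psi$ of~$X$ with $\|\Psi-\id\|_{C^k(X)}<\ep$ such that $\Psi(\Si)_t$ is a union of components of $Z_u(t)$ for all $t\in[0,T]$.
\end{theorem}

In~\cite[Theorem 6.1]{EP} this was proved for solutions that tend to~0 at infinity, instead of~1. The natural common strengthening of our two theorems would be Theorem~\ref{T.main} with $\eta=\tau=1$. We do not prove this for a general surface; see Section~\ref{S.open}.

\subsection{Linear solutions with a prescribed zero set}

Most of the work goes into the analogous statement for the Schr\"odinger equation
\begin{equation}\label{Sch}
i\pd_tw+\De w=0\,.
\end{equation}
We say that a smooth function with values in~$\CC$ or~$\RR^2$ {\em cuts out} a surface if this surface is its whole zero set and its spacetime differential has rank two there.

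\begin{theorem}\label{T.linear}
Given $\Si$, $\ep$ and~$k$ as above, there is a constant~$C_0$ with the following property. For each $\tau\geq C_0$ there is a solution~$w$ to~\eqref{Sch} with $1-w\in C^\infty(\RR,\cS(\RR^3))$ such that the function $w(x,\tau t)$ cuts out $\Psi(\Si)$ on~$X$, where $\Psi$ is a diffeomorphism of~$X$ with $\|\Psi-\id\|_{C^k(X)}<\ep$.
\end{theorem}

Global approximation theorems, such as those of~\cite{Browder,EP}, give no information away from the set where the approximation takes place. There the global solution is typically large and oscillatory, so one cannot rule out new zeros.

To get around this, we first work with the Yukawa equation $\De h=h$, regarding time as a parameter. This equation does not couple the real and imaginary parts of~$h$. We write both parts as potentials generated by compactly supported sources. Then we move the sources of the real part to infinity along thin tubes on which the imaginary part is positive, and vice versa. In this way each part is out of control only where the other one does not vanish. The tubes exist because $\Si$ bounds a hypersurface whose slices do not separate~$\RR^3$. Finally, if $h$ varies slowly then $e^{it}h$ is close to a solution to~\eqref{Sch}, which is the origin of the condition on~$\tau$.

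Several of the tools have precedents. Moving poles to infinity goes back to Runge. Treating two components of a map separately, so that one of them is large wherever the other is not controlled, is a familiar device in the construction of proper harmonic maps and minimal surfaces~\cite{AG,AL}. Our topological lemma is a variant of the classical tube equivalence of Seifert surfaces~\cite[Chapter 8]{Lickorish}. From~\cite{EP} we borrow the Gaussian damping of solutions that grow exponentially, and the use of small amplitudes or small scales to make the nonlinearity negligible.

\subsection{Organization of the paper and conventions}

Section~\ref{S.top} contains the topological construction. The Yukawa equation is studied in Section~\ref{S.Yukawa}, and Theorem~\ref{T.linear} is proved in Section~\ref{S.Sch}. In Section~\ref{S.GP} we pass to the nonlinear equation and prove Theorems~\ref{T.main} and~\ref{T.scale}. Section~\ref{S.further} presents some consequences, including the periodic case.

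The operators $\nabla$ and~$\De$ and all convolutions act on the space variables only. We denote by $B_R$ the ball of radius~$R$ centered at the origin. A {\em small deformation} of~$\Si$ is its image under a diffeomorphism of~$X$ that can be made as close to the identity in~$C^k$ as we wish. We will perform finitely many of them. The first one makes the critical values of $t|_\Si$ distinct, which we assume from now on, and the others are taken small enough to preserve this property. We will often use the following standard fact:
\begin{itemize}
\item[(S)] If $f$ cuts out~$\Si$ on a compact neighborhood $N\subset X$ of~$\Si$, then any function close enough to~$f$ in $C^{k+1}(N)$ cuts out on~$N$ a small deformation of~$\Si$.
\end{itemize}
It follows from the implicit function theorem in a tubular neighborhood whose fibers over~$\pd\Si$ lie in~$\pd X$.

\section{Seifert hypersurfaces whose slices do not separate space}\label{S.top}

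By a {\em spanning surface} of an oriented link $\Ga\subset\RR^3$ we mean a compact oriented surface with boundary~$\Ga$ and no closed components. Such a surface is homotopy equivalent to a graph. By Alexander duality, any compact locally contractible subset of~$\RR^3$ with this property has a connected complement.

Let us call a compact oriented hypersurface $M$ in a slab $\RR^3\times[t_1,t_2]$, possibly with corners, {\em admissible} if:
\begin{itemize}
\item[(a)] The function $t|_M$ has finitely many critical points, all of which are interior, nondegenerate and of index~1 or~2.
\item[(b)] The set $\RR^3\setminus M_t$ is connected for all~$t$.
\end{itemize}

\begin{lemma}\label{L.movie}
Let $F,F'$ be spanning surfaces of~$\Ga$ that only meet along~$\Ga$ and leave it in different directions. Then there is an admissible hypersurface $M\subset\RR^3\times[0,1]$ whose slices are bounded by~$\Ga$, equal to~$F$ for $t$ near~$0$ and equal to~$F'$ for $t$ near~$1$.
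\end{lemma}

\begin{proof}
The union $F\cup F'$ is a closed piecewise smooth embedded surface, oriented as $F'-F$. Let $A\cup A'$ be one of its components, with $A\subset F$ and $A'\subset F'$. It suffices to pass from $A\cup C$ to $A'\cup C$, where $C$ is any spanning surface of $\Ga\setminus\pd A$ disjoint from $A\cup A'$, because we can then treat the components one after another.

The surface $A\cup A'$ bounds a compact connected region~$V$. Reversing all orientations if necessary, $V$ lies on the positive side of~$A$ and on the negative side of~$A'$. Remove from~$V$ a thin tube around~$\Ga$, and cut the result open along the components of~$C$ contained in~$V$. These components do not separate, so we obtain a compact connected 3-manifold~$W$. Its boundary consists of three parts: a bottom, given by $A$ and the positive sides of the cuts; a top, given by $A'$ and the negative sides of the cuts; and annuli around the components of~$\Ga$ that join the bottom to the top.

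Take a Morse function $\mu:W\to[0,1]$ with distinct critical values, which equals~0 exactly on the bottom and~1 exactly on the top, and which near each annulus is the normalized angle around~$\Ga$. As $W$ is connected and the top and the bottom are nonempty, we can cancel the critical points of index~0 and~3. We can also arrange that those of index~1 lie below the level~$\frac12$ and those of index~2 lie above it. These are Theorems~8.1 and~4.8 in~\cite{Milnor}, whose proofs only modify $\mu$ in the interior.

Let $F_s$ be the level set $\mu^{-1}(s)$, continued radially up to~$\Ga$, together with the components of~$C$ that lie outside~$V$. Then $F_0=A\cup C$ and $F_1=A'\cup C$. A regular level with $s\leq\frac12$ is obtained from~$F_0$ by attaching tubes, so it has no closed components. A critical level with $s<\frac12$ is homeomorphic to a slightly lower level with two points identified. In both cases $F_s$ is homotopy equivalent to a graph. For $s\geq\frac12$ we argue in the same way starting from~$F_1$.

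Now set $M_t:=F_{s(t)}$, where the smooth function $s(t)$ equals~0 near $t=0$, equals~1 near $t=1$ and has positive derivative whenever $0<s(t)<1$. The critical points of $t|_M$ correspond to those of~$\mu$ and have the same indices.
\end{proof}

In the next statement we use the functions
\[
Y(x):=\frac{\sinh|x|}{|x|}\,,\qquad b(x):=2\cosh x_3-\cosh x_1-\cosh x_2\,.
\]
Both solve the Yukawa equation, and $b$ vanishes at the origin, where it has a nondegenerate saddle.

\begin{proposition}\label{P.M}
There is an admissible hypersurface $M\subset X$ whose boundary consists of~$\Si$ and the slices at times~$0$ and~$T$. Furthermore, near each critical point $(x_0,t_0)$ of~$t|_M$, $M$ is the zero set of one of the two functions
\begin{equation}\label{model}
(t-t_0)\,Y(x-x_0)\pm b(x-x_0)\,.
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1: Construction for short times}
The oriented normal bundle of~$\Si$ defines a complex line bundle over $\SS^3\times[0,T]$, with a section that vanishes transversally and exactly on~$\Si$. This bundle is trivial because $H^2(\SS^3\times[0,T];\ZZ)=0$. Hence there is a function $f:X\to\CC$ that cuts out~$\Si$. Since $f$ has a logarithm near $\{\infty\}\times[0,T]$, we can assume that $f=1$ for large~$|x|$. For $a\in(0,2\pi)$, consider the compact set
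\[
M^a:=\{\Imag(e^{-ia}f)=0\,,\ \Real(e^{-ia}f)\geq0\}\,.
\]

Fix $t_0\in[0,T]$. The spatial differential of~$f$ has rank two on~$\Si_{t_0}$, except at the critical point~$P$ of~$t|_\Si$ at this time, if there is one, where it has rank one. By this and Sard's theorem, for almost every~$a$ the gradient of $\Imag(e^{-ia}f(\cdot,t_0))$ does not vanish on~$M^a_{t_0}$. Therefore, over a short time interval around~$t_0$, $M^a$ is an oriented hypersurface bounded by~$\Si$ on which $t$ has no critical points.

If there is a point~$P$, it is a nondegenerate critical point of the restriction of $\Real(e^{-ia}f(\cdot,t_0))$ to the surface $\{\Imag(e^{-ia}f(\cdot,t_0))=0\}$. Replacing $a$ by $a\pm\pi$ changes the sign of this function, so we can choose~$a$ so that $P$ is not a local minimum. Then, near~$P$, the slice $M^a_t$ is either a small disk that shrinks to a point and disappears, or a region bounded by the two branches of a hyperbola. In both cases each local piece of~$M^a_t$ meets~$\Si_t$. Away from~$P$, the slices change by an isotopy.

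It follows that, over a short interval, the components of the slices that do not meet~$\Si_t$ make up entire components of~$M^a$. We delete them. Each remaining slice is a spanning surface, except that at the time of~$P$ it has an additional isolated point or two boundary points identified. So the resulting hypersurface is admissible.

\step{Step 2: Gluing}
Cover $[0,T]$ by finitely many of these intervals, with angles $a_1,a_2,\dots$. In the overlap of two consecutive intervals, take a subinterval without critical values of~$t|_\Si$. If $a_j=a_{j+1}$, the two hypersurfaces agree there. Otherwise they only meet along~$\Si$, which they leave in different directions. In this case, choose a vector field $\pd_t+Z$, with $Z$ spatial and compactly supported, that is tangent to both hypersurfaces and annihilates~$f$ near~$\Si$. In the coordinates given by its flow both hypersurfaces are independent of time, and Lemma~\ref{L.movie} joins them within the subinterval. This yields an admissible hypersurface~$M$.

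\step{Step 3: The normal form}
Near a critical point, $M$ is a graph $t-t_0=\mu(x)$, where $\mu$ has index~1 or~2 at~$x_0$. By the Morse lemma, a local orientation-preserving diffeomorphism fixing~$x_0$ transforms $\mu$ into $\mp(b/Y)(x-x_0)$. Its germ extends to a diffeomorphism that is isotopic to the identity with support in an arbitrarily small ball. We apply this isotopy to the slices of~$M$, switching it on shortly before~$t_0$ and off shortly afterwards. This does not affect $\Si$ or the properties (a) and~(b).
\end{proof}

\section{Solutions to the Yukawa equation with a prescribed zero set}\label{S.Yukawa}

Let us set $\cL:=1-\De$ and denote its fundamental solution by $G(x):=e^{-|x|}/(4\pi|x|)$. A continuous function~$m$ on the unit sphere defines the global solution
\[
\cH m(x):=\frac1{4\pi}\int_{\SS^2}e^{\om\cdot x}\,m(\om)\,d\om
\]
to $\cL h=0$, and $\cH1=Y$. The kernel $e^{\om\cdot x}/(4\pi Y(x))$ is a probability density on the sphere, which concentrates at $x/|x|$ as $|x|\to\infty$. Therefore
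\begin{equation}\label{far}
|\cH m|\leq\|m\|_{L^\infty}Y\,,\qquad \lim_{r\to\infty}\frac{\cH m(r\om)}{Y(r\om)}=m(\om)\quad\text{uniformly in }\om\,.
\end{equation}
The goal of this section is the following result:

\begin{theorem}\label{T.Yukawa}
There is a smooth function $m:\SS^2\times[0,T]\to\CC$, whose real or imaginary part is positive at each point, such that $h(\cdot,t):=\cH m(\cdot,t)$ cuts out a small deformation of~$\Si$. Moreover, $|h|\geq cY$ outside a compact subset of~$X$, for some $c>0$.
\end{theorem}

We first solve the problem with sources. What matters is that the sources of each component can be reached from infinity through the region where the other component is positive.

\begin{proposition}\label{P.sources}
There are real functions $F_1,F_2\in C^\infty_c(X)$, compact sets $D^1,D^2\subset X$ and a constant $c>0$ such that the functions $f_j:=Y+G*F_j$ have the following properties:
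\begin{enumerate}
\item $f_1+if_2$ cuts out a small deformation of~$\Si$.
\item $f_j\geq cY$ outside~$D^j$.
\item If $(x,t)\in\supp F_1$, then $x$ is in the unbounded component of $\RR^3\setminus D^2_t$. The same holds with the indices exchanged.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1: Approximate solutions near the hypersurface}
Take $M$ as in Proposition~\ref{P.M} and extend it slightly across~$\Si$ to a hypersurface~$\widetilde M$. Being oriented, $\widetilde M$ is the regular zero set of a real function~$g_0$ on a bounded neighborhood~$U$ of~$M$. We can take $g_0$ equal to~\eqref{model}, up to a sign, near the critical points of~$t|_M$. At all the other points of~$\widetilde M$ one has $\nabla g_0\neq0$.

Pushing $\Si$ slightly into~$M$ along a collar, we get a small deformation $\Si'\subset M$. Choose a function $\phi_0>-1$ on~$U$ that equals $-\frac12Y(x-x_0)$ near each critical point $(x_0,t_0)$, is greater than~9 on~$\Si$ and on $\widetilde M\setminus M$, and is such that $(\phi_0,g_0)$ cuts out~$\Si'$. Both $\cL g_0$ and $\cL\phi_0$ vanish near the critical points.

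Suppose that $\cL\psi=g_0^jE$, where $j\geq0$ and the smooth function~$E$ vanishes near the critical points. After shrinking~$U$, the function
\[
\psi':=\psi+\frac{g_0^{j+2}E}{(j+1)(j+2)|\nabla g_0|^2}
\]
is smooth and satisfies $\cL\psi'=g_0^{j+1}E'$, where $E'$ has the same properties as~$E$. We apply this correction $k+3$ times to $g_0$ and to~$\phi_0$. This gives functions $g=g_0+O(g_0^2)$ and $\phi=\phi_0+O(g_0^2)$, unchanged near the critical points, such that
\begin{equation}\label{flat}
\cL g\text{ and }\cL\phi\text{ are smooth multiples of }g^{k+3}\,.
\end{equation}
Shrinking $U$ again, we can assume that $\phi>-1$, that $g$ only vanishes on~$\widetilde M$ and that $\{\phi\leq9,\ |g|\leq\rho_0\}$ is compact for some $\rho_0>0$.

\step{Step 2: Cutting off}
For small $\rho>0$ and $j=0,1,2,3$, define the compact subsets of~$U$
\[
D(j):=\{\phi\leq6+j\,,\ -2-j\leq g/\rho\leq5+j\}\,.
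\]
Take cutoffs $\chi$ and~$\kappa$ with values in $[0,1]$, given by fixed smooth functions of $(\phi,g/\rho)$. We require that $\chi=1$ on~$D(2)$ and $\supp\chi\subset D(3)$, and that $\kappa=1$ on~$D(1)$ and $\supp\kappa\subset D(2)$. Let $\beta(x)$ be a positive smooth function that equals~1 on a neighborhood of the spatial projection of~$U$ and equals~$Y$ for large~$|x|$. We set
\[
p_1:=\beta\,\big[\chi\,(\phi+g/\rho)+1-\chi\big]\,,\qquad F_1:=(1-\kappa)\,\cL p_1\,,\qquad D^2:=D(0)\,.
\]
We define $p_2$, $F_2$ and~$D^1$ in the same way, replacing $g$ by~$-g$ throughout. In particular,
\[
D^1=\{\phi\leq6\,,\ -5\leq g/\rho\leq2\}\,.
\]

If $p_1<\beta$ at some point, this point is in~$D(3)$ and satisfies $\phi+g/\rho<1$. As $g/\rho\geq-5$ and $\phi>-1$, it lies in~$D^1$. Arguing in the same way for~$p_2$, we see that $p_j\geq\beta$ outside~$D^j$. On the set $D^1\cap D^2=\{\phi\leq6,\ |g|\leq2\rho\}$ we have
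\[
p_1=\phi+g/\rho\,,\qquad p_2=\phi-g/\rho\,.
\]

Since $p_j-Y$ has compact support, $p_j=Y+G*\cL p_j$. Hence the difference $e_j:=p_j-f_j$ satisfies $e_1=G*(\kappa\,\cL p_1)$, and similarly for~$e_2$. On the support of~$\kappa$ one has $p_1=\phi+g/\rho$ and $|g|\leq7\rho$, so~\eqref{flat} yields
\[
\|e_j\|_{C^{k+1}(X)}\leq C\rho\,.
\]
For small~$\rho$, this proves~(ii) with $c:=\frac12\inf(\beta/Y)$.

The zeros of $f_1+if_2$ therefore lie in $D^1\cap D^2$, where they are the zeros of
\[
\Big(\phi-\frac{e_1+e_2}2\,,\ g-\rho\,\frac{e_1-e_2}2\Big)\,.
\]
By~(S), on the fixed set $\{\phi\leq6,\ |g|\leq\rho_0\}$ this map cuts out a small deformation of~$\Si'$. On this surface $|g|\leq C\rho^2$, so it is contained in $D^1\cap D^2$. This proves~(i).

\step{Step 3: Access to the sources}
The support of~$F_1$ does not meet the interior of~$D(1)$. So it suffices to show that, for small~$\rho$, any point $(x,t)$ outside the interior of~$D(1)$ can be joined to infinity within its slice while avoiding~$D(0)$. The argument for~$F_2$ is symmetric.

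Suppose that this fails at points $(x_n,t_n)$ for a sequence $\rho_n\to0$. These points are bounded, so we can assume that they converge to some $(x_*,t_*)$. As $\rho\to0$, the sets $D(0)$ shrink to the compact set $M':=\{g=0,\ \phi\leq6\}\subset M$. The complement of~$M'_{t_*}$ is connected, since $M_{t_*}$ has empty interior and connected complement. If $x_*\notin M'_{t_*}$, there is then a path from~$x_*$ to infinity that avoids~$M'_{t_*}$. For large~$n$ this path, preceded by the segment from~$x_n$ to~$x_*$, avoids $D(0)_{t_n}$, which is a contradiction.

If $x_*\in M'_{t_*}$, then $\phi(x_n,t_n)<7$ for large~$n$, so $g(x_n,t_n)$ is either at most~$-3\rho_n$ or at least~$6\rho_n$. We can assume that its sign~$\si$ does not depend on~$n$. The function $g(\cdot,t_*)$ has either a regular point or a nondegenerate saddle at~$x_*$. Hence there is a unit vector~$e$ such that $\si\pd_eg>0$ or $\si\pd_e^2g>0$ near $(x_*,t_*)$. Moving a fixed small distance from~$x_n$ in one of the directions~$\pm e$, the function $\si g(\cdot,t_n)$ increases and reaches a value bounded away from zero. This segment avoids $D(0)_{t_n}$. Replacing $x_n$ by its endpoint, we are back in the previous case.
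\end{proof}

The next lemma moves a pole to infinity. It is important that the error is controlled on an unbounded set.

\begin{lemma}\label{L.Runge}
Let $O\subset\RR^3$ be a connected open set that contains a half-space $\{x_3>R\}$. For any $y\in O$ and $\delta>0$ there is a real function $m\in C^\infty(\SS^2)$, supported in $\{\om_3>0\}$, such that
\[
|G(\cdot-y)-\cH m|\leq\delta Y\qquad\text{on }\RR^3\setminus O\,.
\]
\end{lemma}

\begin{proof}
Let $E:=\RR^3\setminus O\subset\{x_3\leq R\}$. The functions $G(\cdot-y)/Y$ and $\cH m/Y$, with $m$ as in the statement, belong to the space $C_0(E)$ of continuous functions that vanish at infinity. By the Hahn--Banach theorem, it is enough to take a finite measure~$\mu$ on~$E$ such that $\nu:=\mu/Y$ annihilates all the functions~$\cH m$, and to show that $G*\nu(y)=0$.

Notice that $\int e^{a|x|}\,d|\nu|<\infty$ for all $a<1$, and that $x_3\leq R$ on~$E$. Writing $x=(x',x_3)$, the function
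\[
\Phi(\xi):=\int e^{\xi\cdot x'+(1-\xi\cdot\xi)^{1/2}x_3}\,d\nu(x)
\]
is therefore holomorphic on $\{\xi\in\CC^2:|\Real\xi|<1\}$, where the square root has positive real part. By hypothesis it vanishes for real~$\xi$, so it is identically zero.

For $z_3>R$ and $x\in E$, the Fourier transform in the first two variables gives
\[
G(x-z)=\frac1{8\pi^2}\int_{\RR^2}e^{i\xi\cdot(x'-z')+(1+|\xi|^2)^{1/2}(x_3-z_3)}\,\frac{d\xi}{(1+|\xi|^2)^{1/2}}\,.
\]
Integrating against~$\nu$ and using that $\Phi(i\xi)=0$, we find that $G*\nu=0$ on the half-space. This function solves the Yukawa equation on the connected set~$O$, so it is analytic there and vanishes on all of~$O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Yukawa}]
Let us use the notation of Proposition~\ref{P.sources}. The compact set $N:=D^1\cap D^2$ is a neighborhood of the zero set of $f_1+if_2$ by~(ii), and it is disjoint from the supports of $F_1$ and~$F_2$ by~(iii). Take $R$ so that $B_R\times[0,T]$ contains the sets $D^j$ and $\supp F_j$, and let
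\[
H_1:=\{x_3>R+2\}\,,\qquad H_2:=\{x_3<-R-2\}\,.
\]
By~(iii) and compactness, there is some $d\in(0,1)$ with the following property. For each $(y,t_0)\in\supp F_1$ there is an arc from~$y$ to~$H_1$, contained in $B_{R+1}\cup\{x_3>0\}$, whose distance to~$D^2_t$ is at least~$d$ whenever $|t-t_0|\leq d$. The symmetric statement holds for $F_2$, $H_2$ and~$D^1$. Let us also fix a small $\delta\in(0,c/4)$.

\step{Step 1: Discretization of the sources}
Consider the lattices $\Lambda_1:=\ell\ZZ^3$ and $\Lambda_2:=\Lambda_1+(\ell/2,0,0)$, and the Riemann sums
\[
f_j^\ell(x,t):=Y(x)+\ell^3\sum_{y\in\Lambda_j}F_j(y,t)\,G(x-y)\,.
\]
For small enough~$\ell$, we claim that $\|f_j^\ell-f_j\|_{C^{k+1}(N)}<\delta$ and that
\begin{equation}\label{Riemann}
|f_j^\ell-f_j|(x,t)<\delta\quad\text{if $|x-y|\geq\ell^2$ for all $y\in\Lambda_j$ with $F_j(y,t)\neq0$}\,.
\end{equation}
The first bound holds because the integrand is smooth for $(x,t)\in N$. To prove~\eqref{Riemann}, cut off~$G$ at a fixed small distance~$r$ from its pole. The singular part contributes $O(r^2)$ to the integral and $O(r^2+\ell)$ to the sum. The Riemann sums of the smooth part converge uniformly as $\ell\to0$.

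Using a partition of unity in time, we can write
\[
f_j^\ell=Y+\sum_{\nu\in I_j}c_\nu(t)\,G(x-y_\nu)\,.
\]
Here $I_1,I_2$ are disjoint finite sets, and each $c_\nu$ is the product of $\ell^3F_j(y_\nu,\cdot)$ and a cutoff supported in an interval of length less than~$d$. We discard the terms that vanish identically.

\step{Step 2: Choice of the tubes}
For $\nu\in I_j$, take an arc~$\gamma_\nu$ from $y_\nu$ to~$H_j$ as above, valid for all $t\in\supp c_\nu$. If $\ell$ is small, the closed balls~$K_\nu$ of radius~$\ell^2$ centered at the points~$y_\nu$ are far apart compared with their radii, unless they coincide. Balls with indices in $I_1$ and in~$I_2$ never coincide. We can therefore move the arcs by $O(\ell^2)$ so that those of each family avoid the balls of the other. Since the dimension is three, a further perturbation makes the arcs of the first family disjoint from those of the second.

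Let $O_\nu$ be a thin connected open neighborhood of $K_\nu\cup\gamma_\nu\cup\overline{H_j}$, and define
\[
\mathcal T_j:=\bigcup_{\nu\in I_j}O_\nu\times\supp c_\nu\,.
\]
If $\ell$ is small and the neighborhoods are thin enough, then
\begin{equation}\label{disjoint}
\mathcal T_1\cap\mathcal T_2=\emptyset\,,\qquad \mathcal T_1\cap D^2=\emptyset\,,\qquad\mathcal T_2\cap D^1=\emptyset\,,
\end{equation}
and the distance from $O_\nu$ to~$N_t$ is at least $d/2$ for all $t\in\supp c_\nu$.

\step{Step 3: Removal of the poles}
By Lemma~\ref{L.Runge} and its mirror image, there are real densities~$m_\nu$ such that $|G(\cdot-y_\nu)-\cH m_\nu|/Y$ is as small as we wish outside~$O_\nu$. They are supported in the open upper hemisphere for $\nu\in I_1$ and in the open lower one for $\nu\in I_2$. Set
\[
m^j:=1+\sum_{\nu\in I_j}c_\nu(t)\,m_\nu(\om)\,,\qquad h_j:=\cH m^j\,,\qquad m:=m^1+im^2\,.
\]
At each point, at least one of the functions $m^1,m^2$ is equal to~1.

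In view of~\eqref{Riemann} and of the inequality $Y\geq1$, we can ensure that
\begin{equation}\label{close}
|h_j-f_j|\leq2\delta Y\quad\text{outside }\mathcal T_j\,,\qquad \|h_j-f_j\|_{C^{k+1}(N)}<2\delta\,.
\end{equation}
For the second bound we apply interior elliptic estimates to $G(\cdot-y_\nu)-\cH m_\nu$ near~$N_t$, and we note that time derivatives only fall on the fixed functions~$c_\nu$.

On $\mathcal T_1$, \eqref{disjoint}, \eqref{close} and~(ii) give $h_2\geq(c-2\delta)Y$. Likewise, $h_1\geq(c-2\delta)Y$ on~$\mathcal T_2$. At a point outside $\mathcal T_1\cup\mathcal T_2\cup N$, both approximations hold and one of the functions~$f_j$ is at least~$cY$. Hence $h=h_1+ih_2$ satisfies $|h|\geq cY/2$ outside~$N$. On~$N$, it cuts out a small deformation of~$\Si$ by~(S), provided that $\delta$ is small enough.
\end{proof}

\section{From the Yukawa equation to the Schr\"odinger equation}\label{S.Sch}

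In this section we prove Theorem~\ref{T.linear}. Let $m$ and~$h$ be given by Theorem~\ref{T.Yukawa}. We write $r:=|x|$.

\step{Step 1: Holomorphic extension in time}
Set $\zeta(t):=e^{-i\pi t/T}$, which runs over a half-circle for $t\in[0,T]$. The values of~$m$ avoid a closed quadrant, so $m=e^\varphi$ for a smooth function~$\varphi$. Extend $\varphi$ to a smooth $2T$-periodic function of time. Truncating its Fourier series, we approximate it by a Laurent polynomial in~$\zeta$ whose coefficients are smooth functions of~$\om$. By Runge's theorem in the plane, each integer power of~$\zeta$ can be approximated on a neighborhood of the half-circle by polynomials that vanish at the origin. Thus $\varphi$ can be approximated, together with $k+1$ time derivatives, by $\widetilde\varphi(\om,\zeta(t))$, where $\widetilde\varphi$ is a polynomial in~$\zeta$ without constant term.

Truncating the Taylor series in~$\zeta$ of $e^{\widetilde\varphi}$ at a high order $J\geq1$, we obtain a polynomial
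\[
P(\om,\zeta)=\sum_{j=0}^Jb_j(\om)\,\zeta^j\,,\qquad b_0=1\,,
\]
such that
\begin{equation}\label{Pnonzero}
P(\om,\zeta)\neq0\qquad\text{for all $\om\in\SS^2$ and $|\zeta|\leq1$}\,,
\end{equation}
and such that $P(\om,\zeta(t))$ is as close as we wish to $m(\om,t)$, together with $k+1$ time derivatives. By~\eqref{far}, the lower bound on~$|h|$ and~(S), the function
\[
\widetilde h(x,t):=\sum_{j=0}^J\zeta(t)^j\,\cH b_j(x)
\]
cuts out a small deformation of~$\Si$.

\step{Step 2: An exact solution that grows at infinity}
For large~$\tau$, let $\la_j:=(1-\frac{\pi j}{\tau T})^{1/2}$ and
\begin{equation}\label{defv}
v(x,t):=\sum_{j=0}^Je^{i\la_j^2t}\,\cH b_j(\la_jx)\,.
\end{equation}
This is a solution to~\eqref{Sch}, and
\[
e^{-i\tau t}\,v(x,\tau t)=\sum_{j=0}^J\zeta(t)^j\,\cH b_j(\la_jx)\,.
\]
As $\tau\to\infty$, this function converges to~$\widetilde h$ with all its derivatives on compact subsets of~$X$.

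To control it for large~$r$, note that $1-\la_j=\frac{\pi j}{2\tau T}(1+O(\tau^{-1}))$. Therefore, uniformly for $r\geq1$,
\[
\frac{Y(\la_jx)}{Y(x)}=e^{-\frac{\pi jr}{2\tau T}}+O(\tau^{-1}+e^{-r})\,.
\]
Together with~\eqref{far}, this gives
\[
\frac{e^{-i\tau t}\,v(x,\tau t)}{Y(x)}=P\Big(\frac xr\,,\,e^{-\frac{\pi r}{2\tau T}}\zeta(t)\Big)+o(1)\,,
\]
where the error tends to zero uniformly as $\min\{r,\tau\}\to\infty$. By~\eqref{Pnonzero}, the first term is bounded away from zero.

Hence there are constants $C_0$, $R_0$ and $c>0$ such that, for all $\tau\geq C_0$, the function $v(x,\tau t)$ cuts out a small deformation of~$\Si$ on~$X$ and
\begin{equation}\label{lowv}
|v(x,t)|\geq cY(x)\qquad\text{for $r\geq R_0$ and $0\leq t\leq\tau T$}\,.
\end{equation}
From now on, $\tau\geq C_0$ is fixed and $t$ ranges over $[0,\tau T]$.

\step{Step 3: Gaussian damping}
Let $L$ be a large parameter and set $\si:=(1+4it/L)^{-1}$. In what follows, $o(1)$ denotes terms that tend to zero uniformly as $L\to\infty$. A direct computation shows that
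\[
\si^{3/2}\exp\big[\si\,(\xi\cdot x+i|\xi|^2t-r^2/L)\big]
\]
solves~\eqref{Sch} for each $\xi\in\RR^3$. The function~$v$ is a superposition of the exponentials $e^{\xi\cdot x+i|\xi|^2t}$ with $|\xi|\leq1$, so it is entire, and
\[
V(x,t):=L\,e^{-L/4}\,\si^{3/2}\,e^{-\si r^2/L}\,v(\si x,\si t)
\]
is a solution to~\eqref{Sch} with Schwartz initial datum.

As $\si=1+O(L^{-1})$, formula~\eqref{defv} shows that
\begin{equation}\label{inner}
v(\si x,\si t)=v(x,t)+o(1)\,Y(x)\qquad\text{for }r\leq L^{1/2}\,,
\end{equation}
and that $v(\si x,\si t)\to v(x,t)$ with all derivatives on compact sets.

For $r\geq L^{1/2}$, the term $j=0$ of $v(\si x,\si t)$ is $e^{i\si t}\sinh(\si r)/(\si r)$. The remaining terms are bounded by $Ce^{\la_1r\Real\si}$ with $\la_1<1$, so they are negligible. In terms of $s:=r-L/2$ one has the identity
\[
\si\,(r+it-r^2/L)=L/4-\si s^2/L\,.
\]
We conclude that
\begin{equation}\label{outer}
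V(x,t)=\frac L{2r}\,e^{-\si s^2/L}\,(1+o(1))\qquad\text{for }r\geq L^{1/2}\,.
\end{equation}
Thus $V$ is almost a positive function near the sphere $r=L/2$, where its modulus is largest. This will allow us to attach the constant~1 there.

\step{Step 4: The condition at infinity}
Let $a:=L^{1/2}$, denote by $\mathbf 1_L$ the indicator function of $\{r>L/2\}$, and set
\[
B:=e^{(a+it)\De}\mathbf 1_L\,,\qquad w:=V+B\,.
\]
Then $w$ solves~\eqref{Sch} and $1-w\in C^\infty(\RR,\cS(\RR^3))$.

For $a\geq\tau T$, the modulus of the kernel of $e^{(a+it)\De}$ is at most $Ca^{-3/2}e^{-|x|^2/(8a)}$. Its $L^1$~distance to the positive kernel of $e^{a\De}$ is $O(a^{-1})$. Therefore
\begin{equation}\label{boundB}
|B-\mathbf 1_L|\leq C\exp\Big(-\frac{s^2}{16L^{1/2}}\Big)\,,\qquad \Real B\geq-o(1)\,.
\end{equation}
The first bound also holds for each derivative of~$B$ in the region $r\leq L^{1/2}$. We now distinguish four regions.
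\begin{itemize}
\item For $r\leq L^{1/2}$, $B$ and its derivatives are $O(e^{-cL^{3/2}})$. By~\eqref{inner}, the quotient of~$w$ by the nonvanishing factor $Le^{-L/4}\si^{3/2}e^{-\si r^2/L}$ is $v+o(1)Y$, and it converges to~$v$ with all derivatives on compact sets. By~\eqref{lowv} and~(S), in this region $w(x,\tau t)$ cuts out a small deformation of~$\Si$.
\item For $r\geq L^{1/2}$ and $s\leq-L^{1/2}$, \eqref{outer} gives $|V|\geq\frac12e^{-s^2/L}$. By~\eqref{boundB}, $|B|=o(1)|V|$, so $w\neq0$.
\item For $|s|\leq L^{1/2}$, one has $V=e^{-s^2/L}+o(1)$, so $\Real w\geq e^{-1}-o(1)>0$.
\item For $s\geq L^{1/2}$, one has $B=1+o(1)$ and $|V|\leq e^{-1}+o(1)$, so $w\neq0$.
\end{itemize}
Taking $L$ large enough, Theorem~\ref{T.linear} follows.\qed

\section{Vortex reconnection for the Gross--Pitaevskii equation}\label{S.GP}

Equation~\eqref{GP} is globally well posed in $1+H^1(\RR^3)$ and in the energy space~\cite{BS,Gerard}. By the usual propagation of regularity and of polynomial weights, an initial datum in $1+\cS(\RR^3)$ gives a solution with $1-u\in C^\infty(\RR,\cS(\RR^3))$.

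The following proposition transfers zero sets from the linear equation to the nonlinear one without changing their scale. The idea is to place the linear solution inside a very large region where the density is low.

\begin{proposition}\label{P.transfer}
Let $w$ be a solution to~\eqref{Sch} with $1-w\in C^\infty(\RR,\cS(\RR^3))$. Given $T',\delta>0$ and a positive integer~$l$, there are a solution~$u$ to~\eqref{GP} with $1-u\in C^\infty(\RR,\cS(\RR^3))$ and a smooth nowhere vanishing function~$U$ such that
\[
\|u/U-w\|_{C^l(\RR^3\times[0,T'])}<\delta\,.
\]
\end{proposition}

\begin{proof}
Take a smooth function $A_0:\RR^3\to[0,1]$ that vanishes on~$B_1$ and equals~1 outside~$B_2$. For small $\alpha>0$, set $R:=\alpha^{-6}$ and
\[
A(x):=\alpha+(1-\alpha)A_0(x/R)\,,\qquad U(x,t):=A(x)\,e^{it(1-A(x)^2)}\,.
\]
Since $i\pd_tU=-(1-A^2)U$, the function $\widetilde u:=Uw$ satisfies
\[
i\pd_t\widetilde u+\De\widetilde u+(1-|\widetilde u|^2)\widetilde u=\mathcal R:=2\nabla U\cdot\nabla w+w\,\De U+A^2U(1-|w|^2)w\,.
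\]

Fix an integer $n\geq2l+2$ and let $0\leq t\leq T'$. The constants below do not depend on~$\alpha$. The first term of~$\mathcal R$ is supported in $\{|x|\geq R\}$, where $\nabla w$ decays rapidly. The second term and its derivatives are $O(R^{-2})$ and are supported in~$B_{2R}$, so its $H^n$~norm is $O(R^{-1/2})$. In the third term, $(1-|w|^2)w$ is a Schwartz function and $A^2U=\alpha^3e^{it(1-\alpha^2)}$ on~$B_R$. The same remarks apply to time derivatives, so
\[
\|\pd_t^j\mathcal R\|_{H^n}\leq C(\alpha^3+R^{-1/2})\leq C\alpha^3\,,\qquad 0\leq j\leq l\,.
\]

Let $u$ be the solution to~\eqref{GP} with initial datum $\widetilde u(\cdot,0)\in1+\cS(\RR^3)$, and set $e:=u-\widetilde u$. Each derivative of~$\widetilde u$ is bounded uniformly in~$\alpha$, and $H^n$ is an algebra. Hence, as long as $\|e\|_{H^n}\leq1$, Duhamel's formula gives
\[
\|e(t)\|_{H^n}\leq C\alpha^3+C\int_0^t\|e(t')\|_{H^n}\,dt'\,.
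\]
By Gronwall's inequality and continuity, $\|e\|_{H^n}\leq C\alpha^3$ on $[0,T']$ if $\alpha$ is small. The equation then yields $\|\pd_t^je\|_{H^{n-2j}}\leq C\alpha^3$ for $j\leq l$, so $\|e\|_{C^l}\leq C\alpha^3$. Finally, $\|1/U\|_{C^l}\leq C/\alpha$ because $R\geq1/\alpha$. Therefore $\|u/U-w\|_{C^l}\leq C\alpha^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Let $C_0$ and~$w$ be given by Theorem~\ref{T.linear}, with a smaller value of~$\ep$ and with the time factor $\tau/\eta^2\geq C_0$. The function $w_\eta(x,t):=w(x/\eta,t/\eta^2)$ also solves~\eqref{Sch}, and $w_\eta(\eta x,\tau t)$ cuts out a small deformation of~$\Si$. As it tends to~1 at infinity, it is bounded away from zero outside any neighborhood of this surface.

Apply Proposition~\ref{P.transfer} to~$w_\eta$ with $T':=\tau T$, $l:=k+1$ and a small enough~$\delta$. By~(S), the function $(u/U)(\eta x,\tau t)$ cuts out a small deformation $\Psi(\Si)$ on~$X$. Since $U$ does not vanish, this proves (i) and~(ii).

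Item~(iii) follows from Morse theory, as in~\cite[Section 5]{EP}. Indeed, $t$ is still a Morse function with distinct critical values on~$\Psi(\Si)$, because $k\geq2$. The surface is orientable, so the number of components of a level set changes by one at each critical value. Near a saddle there are coordinates on the surface in which $t-t_0=y_1^2-y_2^2$, so the distance between the two branches is comparable to $|t-t_0|^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.scale}]
We use the linear part of the proof of the main theorem of~\cite{EP}, namely Steps~1 and~2 of Section~5 there, combined with their approximation theorem (Theorem~1.2 and Remark~1.3). It provides $w_0\in\cS(\RR^3)$ such that $w:=1-e^{it\De}w_0$ cuts out a small deformation of~$\Si$ on some compact neighborhood of this surface. Apply Proposition~\ref{P.transfer} to~$w$ with $T':=T$ and $l:=k+1$. By~(S), $u$ cuts out a small deformation of~$\Si$ on the same neighborhood, and the theorem follows.
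\end{proof}

\section{Some consequences and the question of the time scale}\label{S.further}

\subsection{A single link that stays in place}

When the prescribed vortices do not move, slowing down the process has no effect. Applying Theorem~\ref{T.main} to $\Si=\Ga\times[0,T]$ with $\eta=1$ and $\tau=\max\{C_0,1\}$, we get:

\begin{corollary}\label{C.static}
For any link $\Ga\subset\RR^3$ and any $T>0$, there is a solution to~\eqref{GP} with $1-u\in C^\infty(\RR,\cS(\RR^3))$ such that, for all $t\in[0,T]$, the whole set $Z_u(t)$ is a link that is as close as we wish to~$\Ga$ in the $C^k$~topology.
\end{corollary}

\subsection{Solutions of small energy and the periodic case}

Combining Theorem~\ref{T.linear} with the rescaling argument of~\cite{EP}, one can also exclude additional vortices at small energies and on the torus $\TT^3:=(\RR/2\pi\ZZ)^3$. We identify the torus with the cube $[-\pi,\pi)^3$.

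\begin{theorem}\label{T.torus}
Given $\Si$, $\ep$ and~$k$ as in Theorem~\ref{T.main}, there are constants $C_0,C$ such that the following holds for all small enough $\eta>0$. Both on~$\RR^3$ and on~$\TT^3$, the Gross--Pitaevskii equation has a global smooth solution with $\mathcal E[u]\leq C\eta$ and
\[
Z_u(C_0\eta^2t)=\eta\,\Psi(\Si)_t\qquad\text{for all }t\in[0,T]\,,
\]
where $\Psi$ is a diffeomorphism of~$X$ with $\|\Psi-\id\|_{C^k(X)}<\ep$.
\end{theorem}

\begin{proof}
Let $w$ be given by Theorem~\ref{T.linear}, with a smaller value of~$\ep$ and with $\tau=C_0$. On~$\RR^3$ we set $w^\eta:=w$. In the periodic case we set
\[
w^\eta(x,t):=1+\sum_{n\in\ZZ^3}\big[w(x+2\pi n/\eta,t)-1\big]\,.
\]
This is a solution to~\eqref{Sch} on the torus of side $2\pi/\eta$. As $\eta\to0$, the difference $w^\eta-w$ tends to zero with all its derivatives, uniformly on the fundamental cube for $0\leq t\leq C_0T$. The Sobolev norms of $w^\eta-1$ stay bounded.

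Let $u$ be the solution to~\eqref{GP} with initial datum $w^\eta(x/\eta,0)$, whose energy is $O(\eta)$. On the torus, it is global and smooth by Bourgain's theorem for the defocusing cubic equation~\cite{Bourgain}. The function $\widetilde u(x,t):=u(\eta x,\eta^2t)$ satisfies
\[
i\pd_t\widetilde u+\De\widetilde u+\eta^2(1-|\widetilde u|^2)\widetilde u=0\,.
\]
The constants in the Sobolev inequalities are uniform on large tori. Hence the Gronwall argument of Proposition~\ref{P.transfer} shows that $\widetilde u-w^\eta=O(\eta^2)$ in~$C^{k+1}$ for $0\leq t\leq C_0T$. We conclude by~(S), since $w$ is bounded away from zero outside any neighborhood of its zero set.
\end{proof}

\subsection{What remains open}\label{S.open}

We do not know whether, for every pseudo-Seifert surface, one can prescribe the size and the speed of the process and exclude other vortices at the same time. Theorem~\ref{T.main} gives up the speed or the size, Theorem~\ref{T.scale} allows for other vortices, and Corollary~\ref{C.static} settles the case of a stationary link.

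The condition $\tau\geq C_0\eta^2$ is only used in Step~2 of Section~\ref{S.Sch}. The Schr\"odinger equation couples the real and imaginary parts of the solution, and in the tubes of Section~\ref{S.Yukawa} one of them is much larger than the other. We need a slow time dependence to keep the large part from affecting the small one. The proof gives no useful bound for~$C_0$, and it does not describe the vortices outside the prescribed time interval.

\end{document}
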